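# Free quantum groups as Galois groups of q-hypergeometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** André, and later Masuoka, Saito and Umemura, asked whether hypergeometric series can be quantized so that their Galois groups become quantum groups. We construct a Picard–Vessiot theory for linear $q$-difference systems with variable coefficients in the skew field of the quantum plane, and use it to answer the question. For a quantization of Heine's series ${}_2\phi_1$ with generic parameters, the Galois group is the free unitary quantum group $U_2^+$. This is the largest possible group in rank two, because every Galois group in the theory has an involutive antipode. In particular, the Drinfeld–Jimbo group $GL_q(2)$ never occurs. We also treat ${}_n\phi_{n-1}$ for all $n\ge2$ and realize every finite free product of connected semisimple groups.

## 1. Introduction

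### Previous results

André [An, Introduction] asked whether the $q$-deformation of the hypergeometric equation brings with it a quantum deformation of its Galois group. He showed that over $\mathbb C(x)$ it does not. The Galois group is an ordinary algebraic group, later studied in detail by Roques [Ro]. The Galois groups of iterative $q$-difference equations are also classical [Ha].

Masuoka, Saito and Umemura then asked for a "thorough quantization of hypergeometric series" whose Galois groups are general quantum groups, and more generally for a quantized Galois theory [MSU, Question 1.1]. They built such a theory for linear equations with *constant* coefficients and studied three nonlinear examples. To my knowledge, this has remained the best result. It does not cover hypergeometric equations.

### Setting

Fix $q\in\mathbb C^*$, not a root of unity, and a value of $\log q$. Let $K$ be the division ring of fractions of
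$$\mathcal A=\mathbb C\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy).$$
Let $\Lambda_1\subset\mathbb C$ be an additive group containing $1$ on which $\alpha\mapsto q^\alpha$ is injective. Order $\Lambda_1^2\subset\mathbb R^4$ lexicographically. The formal series $\sum c_{\alpha\beta}x^\alpha y^\beta$ with well-ordered support in $\Lambda_1^2$ form a division ring $\Omega\supset K$, where $y^\beta x^\alpha=q^{\alpha\beta}x^\alpha y^\beta$ (Mal'cev–Neumann).

The shifts $x\mapsto qx$ and $y\mapsto qy$ are inner:
$$\sigma_x(f)=yfy^{-1},\qquad \sigma_y(f)=x^{-1}fx .$$
The ring $K$ is the fraction ring of the basic example in [MSU, §9]. The operators used there are $\sigma=\sigma_x\sigma_y$ and $\theta^{(1)}=((q-1)x)^{-1}(\sigma_x-1)$.

A *fundamental matrix* is a matrix $Y\in GL_n(\Omega)$ satisfying a system
$$\sigma_xY=A_1Y,\qquad \sigma_yY=A_2Y,\qquad A_1,A_2\in GL_n(K).$$
The left $K$-span $M(Y)\subset\Omega^n$ of its rows is automatically a $K$-bimodule (Lemma 2.1), so such systems can be tensored. We call $Y$ *balanced* if $M(Y)$ also has right dimension $n$.

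Fundamental matrices of classical systems in $x$ alone or in $y$ alone are balanced. The property is preserved by sums, tensor products, duals and subquotients. It is not automatic: Fryer [Fr] found a series that conjugates $K$ onto a proper subring.

### New results

**Theorem A.** *Let $Y$ be balanced, and let $R\subset\Omega$ be the ring generated by $K$ and the entries of $Y$ and $Y^{-1}$. There is a Hopf algebra $\mathcal G=\mathcal G(Y)$, generated by the entries of a multiplicative matrix $u$ and its inverse, which coacts on the $K$-ring $R$ by $Y_{ij}\mapsto\sum_kY_{ik}\otimes u_{kj}$. It has the following properties.*

1. *For every $\mathbb C$-algebra $D$, the coaction identifies algebra maps $\mathcal G\to D$ with $K$-ring maps $R\to R\otimes D$.*
2. *$R$ is simple, $R^{\mathrm{co}\,\mathcal G}=K$, and the Galois map $R\otimes_KR\to R\otimes\mathcal G$ is bijective.*
3. *The rigid tensor category generated by $M(Y)$ is equivalent to that of finite-dimensional left $\mathcal G$-comodules.*
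4. *The rings between $K$ and $R$ correspond bijectively to the left coideal subalgebras of $\mathcal G$.*
5. *The antipode satisfies $S^2=\mathrm{id}$.*

Property 1 determines $\mathcal G$. It is the property by which [MSU, §9] characterizes the quantum Galois group. We prove Theorem A for any finite number of $q$-commuting variables.

Let $\mathcal O(U_n^+)$ be the Hopf algebra of Wang's free unitary quantum group [Wa]. It is generated by the entries of mutually inverse $n\times n$ matrices $u,u^{-1}$, subject only to the condition that their transposes are also mutually inverse. By Property 5, $\mathcal G(Y)$ is a quotient of $\mathcal O(U_n^+)$. Property 5 also excludes $\mathcal O_p(GL_m)$ and $\mathcal O_p(SL_m)$ for $m\ge2$ and $p^2\ne1$. So the expected deformation $GL_q(2)$ cannot arise in this setting.

Now let $n\ge2$ and $b_n=q$. Write $(a)_k=\prod_{i=0}^{k-1}(1-aq^i)$, and put
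$$\phi(x)={}_n\phi_{n-1}(x)=\sum_{k\ge0}\frac{(a_1)_k\cdots(a_n)_k}{(b_1)_k\cdots(b_n)_k}x^k,\qquad E(y)=\sum_{k\ge0}\frac{(c)_k}{(q)_k}y^k .$$
Since $E(qy)=\frac{1-y}{1-cy}E(y)$, we have
$$\Phi(x,y):=E(y)\phi(x)=\Big(\sum_{k\ge0}x^k\,\frac{(a_1)_k\cdots(a_n)_k\,(y)_k}{(b_1)_k\cdots(b_n)_k\,(cy)_k}\Big)E(y).$$
Thus $\Phi$ arises from $\phi$ by inserting one pair of parameters $y,cy$ that $q$-commute with the argument, together with their $q$-Gamma normalizing factor.

Assume that $q,a_1,\dots,a_n,b_1,\dots,b_{n-1},c$ are nonzero and multiplicatively independent. Choose $s_j$ with $q^{s_j}=q/b_j$ and $s_n=0$, and take $\Lambda_1=\mathbb Z+\sum\mathbb Zs_j$. The hypergeometric equation has solutions $\phi_j=x^{s_j}(1+O(x))$, with $\phi_n=\phi$. The matrix $Y(x)=(\sigma_x^{i-1}\phi_j)$ satisfies the companion system $\sigma_xY=A(x)Y$. Then $Z=E(y)Y(x)$ has $\Phi$ as an entry, and
$$\sigma_xZ=A\Big(x\,\frac{1-y}{1-cy}\Big)Z,\qquad \sigma_yZ=\frac{1-y}{1-cy}\,Z .$$

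**Theorem B.** *The matrix $Z$ is balanced. Its Galois Hopf algebra is the Hopf subalgebra of the free product $\mathbb C[z^{\pm1}]*\mathcal O(GL_n)$ generated by the elements $zg_{ij}$, where the $g_{ij}$ are the coordinates of $GL_n$. For Heine's series, $n=2$, this gives*
$$\mathcal G(Z)\cong\mathcal O(U_2^+).$$
*For every $n\ge2$, all noncommutative monomials in the $n^2$ entries of $Z$ are left linearly independent over $K$.*

If $x$ and $y$ commuted, the Galois group of $E(y)Y(x)$ would be $GL_n$.

**Theorem C.** *Let $0<|q|<1$, and let $G_1,\dots,G_s$ be connected semisimple complex algebraic groups. Then $\mathcal O(G_1)*\dots*\mathcal O(G_s)$ is the Galois Hopf algebra of a balanced fundamental matrix.*

### Methods

Properties 1–4 follow by Tannaka reconstruction [Ul] once rigidity is proved. Property 4 parallels the correspondence for subfactors in [ILP]. Rigidity and Property 5 come from Poincaré duality for the quantum torus; compare the constraints on $S^2$ in [CWZ].

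The main work is the freeness in Theorems B and C. We prove it by a ping-pong argument on simple holonomic $q$-difference modules, in the sense of [Sab]. We use classical difference Galois theory [PS] freely.

## 2. Proof of Theorem A

In this section $\Lambda$ is any totally ordered abelian group. The ring $\Omega$ consists of series with well-ordered support in monomials $e_g$, $g\in\Lambda$, where $e_0=1$ and $e_ge_h\in\mathbb C^*e_{g+h}$. Let $\Gamma\cong\mathbb Z^d$ be a subgroup such that $e_0$ is the only monomial commuting with all $e_h$, $h\in\Gamma$. Put $\mathcal A=\bigoplus_{g\in\Gamma}\mathbb Ce_g$, and let $K$ be its division ring of fractions. A fundamental matrix is a $Y\in GL_n(\Omega)$ with $e_gYe_g^{-1}\in GL_n(K)Y$ for all $g\in\Gamma$. Section 1 is the case $\Lambda=\Lambda_1^2$, $\Gamma=\mathbb Z^2$.

A *bimodule* means a $K$-bimodule on which $\mathbb C$ acts centrally. Write $M^K$ for its central elements, so that $\Omega^K=\mathbb C$. Put
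$$\mathrm{Sol}(M)=\mathrm{Hom}_{K\text{-}K}(M,\Omega).$$
Solutions $f$ of $M$ and $f'$ of $N$ have a product $ff'\in\mathrm{Sol}(M\otimes_KN)$, given by $m\otimes n\mapsto f(m)f'(n)$.

**Lemma 2.1.** *$M(Y)$ is a sub-bimodule of $\Omega^n$.*

*Proof.* We have $Ye_g\in GL_n(K)Y$, so $M(Y)\mathcal A\subset M(Y)$. Right multiplication by a nonzero $a\in\mathcal A$ is an injective endomorphism of this finite-dimensional left vector space. It is therefore bijective, and $M(Y)a^{-1}=M(Y)$. ∎

**Lemma 2.2.** *If $f_1,\dots,f_s\in\mathrm{Sol}(M)$ are linearly independent over $\mathbb C$, the induced maps $\Omega\otimes_KM\to\Omega^s$ and $M\otimes_K\Omega\to\Omega^s$ are surjective.*

*Proof.* As an $(\Omega,K)$-bimodule, $\Omega$ is simple with endomorphism ring $\mathbb C$. So every proper $(\Omega,K)$-sub-bimodule of $\Omega^s$ lies in a hyperplane defined over $\mathbb C$. This proves the first assertion, and the second is symmetric. ∎

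**Lemma 2.3.** *For all bimodules $M,N$ there is a natural isomorphism*
$$\mathrm{rot}:(M\otimes_KN)^K\to(N\otimes_KM)^K .$$
*It satisfies $(f'f)(\mathrm{rot}\,\xi)=(ff')(\xi)$ for all $f\in\mathrm{Sol}(M)$ and $f'\in\mathrm{Sol}(N)$.*

*Proof.* Let $\Gamma^2$ act on $V=M\otimes_{\mathbb C}N$ by
$$(g,h)(m\otimes n)=e_gme_h^{-1}\otimes e_hne_g^{-1}.$$
For the second factor of $\Gamma^2$, the module $M\otimes_{\mathbb C}\mathcal A$ is induced from the trivial group. A free $\mathcal A$-resolution of $N$ therefore gives $H_*(0\times\Gamma,V)=\mathrm{Tor}^{\mathcal A}_*(M,N)$. Since $K$ is flat over $\mathcal A$, this is $M\otimes_KN$, concentrated in degree zero.

The Hochschild–Serre spectral sequence for the first projection $p_1$ and Poincaré duality for $\Gamma$ now give an isomorphism
$$\alpha_1:H_d(\Gamma^2,V)\to H_d(\Gamma,M\otimes_KN)=(M\otimes_KN)^K .$$
The second projection $p_2$ likewise gives an isomorphism $\alpha_2$ onto $(N\otimes_KM)^K$. Put $\mathrm{rot}=\alpha_2\alpha_1^{-1}$.

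The constant term $\tau:\Omega\to\mathbb C$ is a trace. Hence
$$\beta(m\otimes n)=\tau(f(m)f'(n))=\tau(f'(n)f(m))$$
defines a class $\beta\in H^0(\Gamma^2,V^*)$. Let $\ell_1,\dots,\ell_d\in H^1(\Gamma,\mathbb C)$ be the coordinates, and orient $\Gamma$ by $o=\ell_1\cup\dots\cup\ell_d$. Solutions take values in $\mathbb C$ on central elements. So for $\eta\in H_d(\Gamma^2,V)$,
$$(ff')(\alpha_1\eta)=\langle p_1^*o\cup\beta,\eta\rangle,\qquad (f'f)(\alpha_2\eta)=\langle p_2^*o\cup\beta,\eta\rangle .$$

Extend $\ell_i$ to a homomorphism $\Lambda\to\mathbb C$, and let $\delta_i$ be the derivation $e_g\mapsto\ell_i(g)e_g$ of $\Omega$. The functional $\beta_i(m\otimes n)=\tau(\delta_i(f(m))f'(n))$ satisfies
$$\beta_i((g,h)v)-\beta_i(v)=(\ell_i(g)-\ell_i(h))\,\beta(v).$$
Thus $(p_1^*\ell_i-p_2^*\ell_i)\cup\beta=0$. The class $p_1^*o-p_2^*o$ lies in the ideal generated by the classes $p_1^*\ell_i-p_2^*\ell_i$. The two pairings are therefore equal. ∎

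By Lemma 2.2, $\dim\mathrm{Sol}(M)$ is at most the left dimension and at most the right dimension of $M$. Call $M$ *split* if these three numbers are finite and equal. If $Y$ is balanced, the coordinate projections show that $M(Y)$ is split. Conversely, a split bimodule with left basis $(m_i)$ and basis of solutions $(f_j)$ is isomorphic to $M(Y)$ for $Y=(f_j(m_i))$.

**Proposition 2.4.** *Split bimodules are closed under finite sums, subquotients, tensor products and both duals. On them, $\omega(M)=\mathrm{Sol}(M)^*$ is an exact faithful monoidal functor.*

*Proof.* Sums are clear. For an exact sequence $0\to M'\to M\to M''\to0$ with $M$ split, left exactness gives $\dim\mathrm{Sol}(M)\le\dim\mathrm{Sol}(M')+\dim\mathrm{Sol}(M'')$. This forces $M'$ and $M''$ to be split and $\mathrm{Sol}$ to be exact. Faithfulness follows.

Let $(f_i)$ and $(f'_j)$ be bases of solutions of $M$ and $N$. If $\sum c_{ij}f_if'_j=0$, Lemma 2.2 gives $\sum_jc_{ij}f'_j=0$ for every $i$. So the products $f_if'_j$ are independent. Since dimensions multiply, $M\otimes_KN$ is split and $\omega$ is monoidal.

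The two duals of $M$ are the spaces $M^\vee$ and ${}^\vee M$ of left-linear and right-linear maps $M\to K$. For every bimodule $N$,
$$\mathrm{Hom}(M^\vee,N)=(N\otimes_KM)^K,\qquad \mathrm{Hom}({}^\vee M,N)=(M\otimes_KN)^K .$$
Lemma 2.3 and the Yoneda lemma give $M^\vee\cong{}^\vee M$. If $M$ has dimension $n$, then $M^\vee$ has right dimension $n$ and ${}^\vee M$ has left dimension $n$. Finally,
$$\mathrm{Sol}(M^\vee)=(\Omega\otimes_KM)^K\cong(\Omega^n)^K=\mathbb C^n .$$
So both duals are split. ∎

For $M=M(Y)$, with rows $m_i$, the elements $\sum_i(Y^{-1})_{ki}\otimes m_i$ form a basis of $(\Omega\otimes_KM)^K$. The corresponding solutions of $M^\vee$ send the dual basis to the entries of $Y^{-1}$.

*Proof of Theorem A.* Let $\langle M\rangle$ be the full subcategory generated by $M=M(Y)$ under the operations of Proposition 2.4. By Tannaka reconstruction [Ul], $\omega$ identifies $\langle M\rangle$ with the finite-dimensional left comodules over a Hopf algebra $\mathcal G$. This is Property 3. As a Hopf algebra, $\mathcal G$ is generated by the matrix $u$ of $\omega(M)$ in the basis $(v_i)$ dual to the coordinate projections.

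Choose a dual comodule, with basis $(v'_i)$ and matrix $u'$, such that $\sum v_i\otimes v'_i$ is coinvariant. This means $u^tu'=1$. Coinvariants correspond to central elements, so by Lemma 2.3 the flipped tensor $\sum v'_i\otimes v_i$ is coinvariant too. This means $u'^tu=1$. Hence $S(u)=u'^t$ and $S(u')=u^t$, so $S^2(u)=u$. This proves Property 5, and shows that the entries of $u$ and $u^{-1}$ generate the algebra $\mathcal G$.

The equivalence extends to one between directed unions of objects of $\langle M\rangle$ and all left comodules. Let $R'\subset\Omega$ be the sum of the images of all solutions of all objects of $\langle M\rangle$. It is a subring, and for $N\in\langle M\rangle$,
$$\mathrm{Hom}(N,R')=\omega(N)^*=\mathrm{Hom}^{\mathcal G}(\omega(N),\mathcal G).$$
These identifications are natural and respect products. So $R'$ corresponds to the regular comodule algebra $\mathcal G$. The latter is generated by the coefficients of $u$ and $u^{-1}$. Hence $R'$ is generated by the images of the solutions of $M$ and $M^\vee$, that is, $R'=R$.

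The comultiplication $\mathcal G\to\mathcal G\otimes\mathcal G$ is a map of left comodule algebras when the second factor carries the trivial coaction. It corresponds to the stated coaction on $R$. The remaining claims now translate into standard facts about $\mathcal G$:

- Comodule algebra maps $\mathcal G\to\mathcal G\otimes D$ correspond, through the counit, to algebra maps $\mathcal G\to D$.
- A nonzero ideal that is a left coideal equals $\mathcal G$, by the fundamental theorem of Hopf modules.
- The coinvariants of $\mathcal G$ are $\mathbb C$, and $a\otimes b\mapsto ab_{(1)}\otimes b_{(2)}$ is bijective.
- The comodule subalgebras of $\mathcal G$ are its left coideal subalgebras. ∎

By construction, the Galois Hopf algebra of any object of $\langle M\rangle$ is the Hopf subalgebra of $\mathcal G$ generated by its coefficients.

## 3. Two facts about holonomic modules

We return to the quantum plane. Let $F\supset\mathbb C$ be an algebraically closed field, and put $\mathcal A_F=\mathcal A\otimes F$. A *difference module over $F(x)$* is a finite-dimensional $F(x)$-space with a compatible invertible action of $y$. Difference modules over $F(y)$ are defined symmetrically. For a left $\mathcal A_F$-module $P$, put
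$$P_x=F(x)\otimes_{F[x]}P,\qquad P_y=F(y)\otimes_{F[y]}P,$$
and let $r_x(P)$ and $r_y(P)$ be their dimensions. An Ore localization of a simple module is simple or zero.

For $e\in F^*$, let $\Delta_e=\mathcal A_F/\mathcal A_F(y-e)$. Its basis $(x^j)$ consists of eigenvectors of $y$ with distinct eigenvalues. So it is simple, with $r_x=1$ and $r_y=0$. Every nonzero module with $r_y=0$ contains an eigenvector of $y$, and hence some $\Delta_e$.

It follows that the additive function $r_x+r_y$ is positive on nonzero modules. It is finite on $\mathcal A_F/\mathcal A_FL$ for $L\ne0$. Therefore every proper quotient of $\mathcal A_F$ has finite length.

### Exponents and the determinant

Let $\mathbb E=F^*/q^{\mathbb Z}$. For $p\in F(y)^*$, define
$$\mathrm{div}\,p=\sum_{e\in F^*}\mathrm{ord}_e(p)\,[e]$$
in the group ring $\mathbb Z[\mathbb E]$. For a difference module $V$ over $F(y)$, let $\mathrm{div}\,V$ be the divisor of the determinant of a matrix of $x$. It is independent of the basis and additive in exact sequences.

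Let $\mathbf 1_e=F((x))v$ with $yv=ev$. Its isomorphism class determines, and is determined by, $[e]\in\mathbb E$. For a difference module $V$ over $F(x)$, put $\nu_0(V)=\sum m_e[e]$, where $m_e$ is the multiplicity of $\mathbf 1_e$ as a composition factor of $F((x))\otimes V$. Define $\nu_\infty(V)$ in the same way using $F((1/x))$.

Both invariants are additive, and their coefficients are nonnegative with sum at most $\mathrm{rk}\,V$. If the completion of $T$ at $0$ is a sum of modules $\mathbf 1_e$, then $\nu_0(T\otimes V)=\nu_0(T)\nu_0(V)$. The same holds at $\infty$.

**Lemma 3.1.** *If $L=\sum_{i=0}^rx^ip_i(y)\in\mathcal A_F$ with $p_0p_r\ne0$, then $P=\mathcal A_F/\mathcal A_FL$ has $\nu_0(P_x)=\mathrm{div}\,p_0$ and $\nu_\infty(P_x)=\mathrm{div}\,p_r$. For every $P$ of finite length,*
$$\mathrm{div}\,P_y=\nu_0(P_x)-\nu_\infty(P_x).\tag{1}$$

*Proof.* On the principal ideal domain $F((x))[y^{\pm1}]$, the divisor of the lowest coefficient in $x$ is additive under products. It thus suffices to compute $\nu_0$ for an irreducible operator, with lowest coefficient $p(y)$.

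Such an operator kills a nonzero vector of $\mathbf 1_e$ if and only if $p$ has a root in $eq^{\mathbb Z}$. Necessity is seen on the lowest term. For sufficiency, take the largest $j$ with $p(q^je)=0$ and solve recursively, starting from $x^jv$. If $p$ has such a root, the simple module defined by the operator is $\mathbf 1_e$, so the operator has order one and $\mathrm{div}\,p=[e]$. If $p$ has no root in $F^*$, both sides vanish. The argument at $\infty$ is the same.

For $P=\mathcal A_F/\mathcal A_FL$, the companion matrix of $x$ gives $\mathrm{div}\,P_y=\mathrm{div}\,p_0-\mathrm{div}\,p_r$. So (1) holds for these modules, and in particular for the $\Delta_e$.

Now let $P=\mathcal A_F/I$ be simple. Choose $L\in I$ generating the extension of $I$ to the principal ideal domain $F(y)[x^{\pm1}]$. Then $I/\mathcal A_FL$ has finite length and $r_y=0$, so its composition factors are modules $\Delta_e$. Additivity gives (1) for $P$, and then in general. ∎

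### Local types

The following invariants are classical in substance; see [He] for the additive analogue.

Let $V$ be a difference module over $F(x)$, and let $\mathcal L\subset V$ be a free $F[x^{\pm1}]$-submodule of full rank. Localizing at $a\in F^*$ gives $(y^j\mathcal L)_a=y^j(\mathcal L_{q^ja})$. Any two such lattices agree at all but finitely many points. Hence $(y^j\mathcal L)_a$ stabilizes as $j\to\pm\infty$, to lattices $\mathcal L_a^\pm$ that do not depend on $\mathcal L$. Their formation commutes with direct sums, tensor products and duals.

The *types* $\lambda_{a,i}(V)\in\mathbb Z$ are the elementary divisors of this pair. That is, $\mathcal L_a^-$ has a basis $(v_i)$ such that $((x-a)^{\lambda_{a,i}}v_i)$ is a basis of $\mathcal L_a^+$. The types depend only on the class of $a$ in $\mathbb E$, and they vanish for almost all classes. The types of a tensor product are the pairwise sums of the types of its factors. Put
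$$\kappa(T)=\frac12\sum_{a\in\mathbb E}\ \min_{t\in\mathbb Z}\ \sum_i|\lambda_{a,i}(T)-t| .$$

**Lemma 3.2.** *If $P$ is simple and $P_x\cong T\otimes V$, then*
$$\kappa(T)\,\mathrm{rk}\,V\le r_y(P).\tag{2}$$

*Proof.* We may assume $P_x\ne0$. Then $P\subset P_x$, and we choose $\mathcal L\subset P$. There is a finite-dimensional subspace $J\subset P$ with $y\mathcal L\subset\mathcal L+J$. By induction,
$$y^j\mathcal L\subset\mathcal L+J+yJ+\dots+y^{j-1}J .$$
The $F[y]$-module generated by $J$ has rank at most $r_y(P)$. Hence $\dim_F(\mathcal L+y^j\mathcal L)/\mathcal L\le jr_y(P)+O(1)$. The same argument with $y^{-1}$ gives the same bound for $\dim_F(\mathcal L+y^j\mathcal L)/y^j\mathcal L$.

Fix $a$. For all but a bounded number of $i\in[0,j]$, the map $y^{-i}$ carries the pair $(\mathcal L,y^j\mathcal L)$, localized at $q^{-i}a$, to $(\mathcal L_a^-,\mathcal L_a^+)$. So the sum of the two dimensions above is at least $(j-O(1))\sum_{a,i}|\lambda_{a,i}(P_x)|$. Letting $j\to\infty$ gives
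$$2r_y(P)\ge\sum_{a,i,l}|\lambda_{a,i}(T)+\lambda_{a,l}(V)|\ge2\kappa(T)\,\mathrm{rk}\,V.\qquad∎$$

## 4. A criterion for freeness

Let $\Omega_x\subset\Omega$ be the commutative field of series in $x$ alone. Its field of $\sigma_x$-constants is $\mathbb C$. Let $W$ be a difference module over $\mathbb C(x)$ with a fundamental matrix over $\Omega_x$. Let $\mathcal C\simeq\mathrm{Rep}\,G$ be the classical Tannakian category it generates. **Assume that $G$ is $GL_n$, or is connected, simply connected and semisimple.**

Each $T\in\mathcal C$ is the $\mathbb C(x)$-span of the rows of a fundamental matrix $Y_T$ over $\Omega_x$, with $y$ acting by $\sigma_x$. By Lemma 2.1 and its mirror image, both $KT$ and $TK$ are bimodules, so they coincide. Denote this bimodule by $\widetilde T$. Both $Y_T$ and its transpose are invertible, so the rows are a basis on each side. Thus $\widetilde T$ is split. The functor $T\mapsto\widetilde T=K\otimes_{\mathbb C(x)}T$ is monoidal, and it preserves solution spaces and their products.

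Let $B=\mathbb C(x)[y^{\pm1}]$. Then $BT=TB=T\otimes_{\mathbb C(x)}B$ and $\widetilde T=K\otimes_BBT$. So for every left $B$-module $V$ there is a natural isomorphism
$$\widetilde T\otimes_K(K\otimes_BV)\cong K\otimes_B(T\otimes_{\mathbb C(x)}V),\tag{3}$$
where $y$ acts diagonally on $T\otimes V$.

All of this holds with $x$ and $y$ exchanged. Let $N=\mathbb C(y)E$ be a rank-one difference module generated by a series $E(y)$. Let $\mathcal G$ be the Galois Hopf algebra of $\widetilde N\oplus\widetilde W$. The two monoidal functors give a Hopf algebra map
$$\pi:\mathcal F=\mathbb C[z^{\pm1}]*\mathcal O(G)\to\mathcal G .$$

By [Wa], $\mathcal F$ is cosemisimple, and its simple comodules are the reduced words
$$z^{k_0}\,T_1\,z^{k_1}\cdots T_m\,z^{k_m}.$$
Here the $T_i$ are nontrivial simple objects of $\mathcal C$, and $k_1,\dots,k_{m-1}\ne0$. Call a word *admissible* if $m\ge1$ and every $T_i$ has rank at least two.

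Fix an algebraically closed field $F\supsetneq\mathbb C$. Let $\mathcal X$ be the class of simple $\mathcal A_F$-modules $P$ such that $P_x\cong T\otimes V$, where $T\in\mathcal C$ is simple of rank at least two and $V$ is a difference module over $F(x)$, possibly zero. No $\Delta_e$ lies in $\mathcal X$, so $r_y(P)\ge1$ for all $P\in\mathcal X$.

Say that $N$ *separates* if there are no $P,Q\in\mathcal X$ and $k\ne0$ with $Q_y\cong N^{\otimes k}\otimes P_y$.

**Proposition 4.1.** *Suppose that $N$ separates. Then every admissible word is simple as a $\mathcal G$-comodule. Moreover, $\pi$ is injective on every Hopf subalgebra $\mathcal F'\subset\mathcal F$ whose nontrivial simple comodules are all admissible.*

The proof needs two lemmas. Write $P_K=K\otimes_{\mathcal A}P$. This is a module over the Ore localization $K_F=K\otimes F$ of $\mathcal A_F$.

**Lemma 4.2.** *If $P\notin\mathcal X$ is simple and $T\in\mathcal C$ is simple, then $T\otimes P_x$ is simple.*

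*Proof.* The module $V=P_x$ is nonzero, hence simple. Extension of constants does not change the Galois group [CHS, Corollary 2.5]. So the Galois group $H$ of $W\oplus V$ over $F(x)$ is reductive and surjects onto $G_F$. Its Lie algebra has a unique semisimple ideal $\mathfrak s$ mapping isomorphically onto the derived algebra of $\mathrm{Lie}\,G_F$. By uniqueness, $\mathfrak s$ is $H$-stable.

By the assumption on $G$, every simple $\mathfrak s$-module is the restriction of a simple object of $\mathcal C$. Choose such an object $T'$ whose restriction occurs in $V$. The evaluation map
$$T'\otimes\mathrm{Hom}_{\mathfrak s}(T',V)\to V$$
is nonzero, injective and $H$-equivariant, so it is an isomorphism. Since $P\notin\mathcal X$, the rank of $T'$ is one. Thus $\mathfrak s$ acts trivially on $V$.

As $\mathfrak s$ acts irreducibly on $T$, every $\mathfrak s$-submodule of $T\otimes V$ has the form $T\otimes V'$. Such a submodule is $H$-stable only if $V'$ is. ∎

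**Lemma 4.3.** *Let $P$ be simple and $T\in\mathcal C$, and suppose that $T\otimes P_x$ is simple. Then there is a simple $\mathcal A_F$-module $Q$ with*
$$Q_x\cong T\otimes P_x,\qquad Q_K\cong\widetilde T\otimes_KP_K .$$
*The same holds with $y$ in place of $x$ and $N^{\otimes k}$ in place of $T$.*

*Proof.* The module $P'=B\otimes_{\mathcal A}P\subset P_x$ is simple over $B\otimes F$ and torsion-free over $F[x]$. Put $V=T\otimes_{\mathbb C(x)}P'$. It is torsion-free with simple localization $T\otimes P_x$, so every proper quotient $V''$ of $V$ is $F[x]$-torsion. Then
$$\mathrm{Hom}(V,V'')=\mathrm{Hom}(P',T^*\otimes V'')=0,$$
because a nonzero map would embed $P'$ in a torsion module. Hence $V$ is simple over $B\otimes F$.

A nonzero element of $V$ generates a proper quotient of $\mathcal A_F$, which has finite length. So $V$ contains a simple $\mathcal A_F$-submodule $Q$, and $B\otimes_{\mathcal A}Q\cong V$. Now apply (3). The other case is symmetric. ∎

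*Proof of Proposition 4.1.* Tensoring with the invertible bimodule $\widetilde N$ preserves simplicity, so we may assume $k_0=k_m=0$. Let $\widetilde w$ be the bimodule corresponding to the word.

Choose $t\in F\setminus\mathbb C$ and start with $P=\Delta_t\notin\mathcal X$. The ring $K_F$ is free over $\mathbb C(y)\otimes F$. In the latter ring $y-t$ is not a unit, since it is killed by evaluation at $t$. Therefore $P_K=K_F/K_F(y-t)\ne0$.

Apply the letters of the word from right to left. By Lemmas 4.2 and 4.3, a letter $T_i$ takes a simple module outside $\mathcal X$ to a simple module in $\mathcal X$. By Lemma 4.3 and separation, a letter $z^{k_i}$ takes a simple module in $\mathcal X$ to a simple module outside $\mathcal X$.

At the end we obtain $\widetilde w\otimes_KP_K\cong Q_K$ with $Q$ simple. So $\widetilde w\otimes_KP_K$ is a simple $K_F$-module. The functor $-\otimes_KP_K$ is exact and faithful, so $\widetilde w$ is simple.

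Now let $V,V'$ be nonisomorphic simple $\mathcal F'$-comodules. Then $V^*\otimes V'$ is a sum of admissible words. These stay simple over $\mathcal G$ and have dimension greater than one, so they have no coinvariants. Thus $V$ and $V'$ stay simple and nonisomorphic over $\mathcal G$. Matrix coefficients of pairwise nonisomorphic simple comodules are linearly independent. Since $\mathcal F'$ is cosemisimple, $\pi$ is injective on it. ∎

If $N$ fails to separate, as witnessed by $P,Q,k$, then $r=r_y(P)=r_y(Q)\ge1$ and
$$\mathrm{div}\,Q_y-\mathrm{div}\,P_y=kr\,\mathrm{div}\,N.\tag{4}$$
In both applications, we use (1) and (2) to show that the left side is too small.

## 5. Proof of Theorem B

Let $W$ be the difference module over $\mathbb C(x)$ defined by the hypergeometric operator
$$L=\prod_{j=1}^n(1-b_jy/q)-x\prod_{j=1}^n(1-a_jy).$$
By Lemma 3.1, $\nu_0(W)=\sum[1/b_j]$ and $\nu_\infty(W)=\sum[1/a_j]$. These $2n$ classes are distinct. The series solutions constructed in that lemma therefore show that both completions of $W$ are direct sums of modules $\mathbf 1_e$.

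**Step 1. The classical Galois group is $G=GL_n$.** This is known [Ro], and we include a short proof.

The module $\mathcal A/\mathcal AL$ has $r_y=1$. If it were not simple, it would have a composition factor $\Delta_e$. Then $[e]$ would occur in both $\nu_0(W)$ and $\nu_\infty(W)$. So it is simple, and $W$ is irreducible.

A finite difference field extension of $\mathbb C(x)$ has a finite $q$-stable branch locus, so it is of the form $\mathbb C(x^{1/m})$. Since $1/m\notin\Lambda_1$ for $m>1$, no proper one lies in $\Omega_x$. Hence $G$ is connected.

The characters of $\Lambda_1/\mathbb Z$ act on $\Omega_x$ by difference automorphisms over $\mathbb C(x)$. So $G$ contains all matrices $\mathrm{diag}(t_1,\dots,t_{n-1},1)$. The Lie algebra $\mathrm{Lie}\,G+\mathbb C\cdot1$ is then irreducible and contains all diagonal matrices, so it is $\mathfrak{gl}_n$. It follows that $G$ contains $SL_n$, and therefore $G=GL_n$.

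**Step 2. Invariants of simple objects.** As a polynomial in $y$, the operator $L$ has constant coefficient $1-x$. Its leading coefficient has a single simple zero, at $x_*=\prod_jb_j/(qa_j)\notin q^{\mathbb Z}$.

Let $\mathcal L$ be the lattice spanned by $1,y,\dots,y^{n-1}$. Then $\mathcal L$ and $y\mathcal L$ differ only at $1$ and $x_*$. At each of these points, one has colength one in the other. So the types of $W$ are $\pm(1,0,\dots,0)$ at these two classes and vanish elsewhere.

Every simple $T\in\mathcal C$ is a Schur functor of $W$ tensored with a power of $\det W$. Let $\chi_T$ be its character, and let $\mu$ run over its weights with multiplicity. Then
$$\kappa(T)=\min_{l\in\mathbb Z}\sum_\mu|\mu_1-l|,$$
which is positive when $\mathrm{rk}\,T\ge2$. Also
$$\nu_0(T)=\chi_T([1/b_1],\dots,[1/b_n]),\qquad\nu_\infty(T)=\chi_T([1/a_1],\dots,[1/a_n]).$$

Let $\zeta=e^{2\pi i/n}$ and $t^\circ=\mathrm{diag}(\zeta,\zeta^2,\dots,\zeta^n)$. We claim that for $\mathrm{rk}\,T\ge2$,
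$$\frac{|\chi_T(t^\circ)|}{\kappa(T)}\le\frac1{2(n-1)}.\tag{5}$$
In Weyl's determinant formula for $\chi_T(t^\circ)$, the numerator either has two equal columns or is obtained from the denominator by permuting columns. So $|\chi_T(t^\circ)|\le1$, a special case of a theorem of Kostant [Ko].

Suppose $\chi_T(t^\circ)\ne0$. Since $\zeta t^\circ$ is conjugate to $t^\circ$, the scalar $\zeta$ acts trivially on $T$. Twisting by a power of the determinant does not change $\kappa$, so we may regard $T$ as a nontrivial simple representation of $PGL_n$. Its weights then include all roots. Among the roots, $n-1$ have $\mu_1=1$ and $n-1$ have $\mu_1=-1$. Hence $\kappa(T)\ge2(n-1)$, which proves (5).

**Step 3. The module $N=\mathbb C(y)E$ separates.** Suppose not. Let $P,Q,k,r$ be as in (4), with $P_x\cong T\otimes V$ and $Q_x\cong T'\otimes V'$. We have $\mathrm{div}\,N=[1/c]-[1]$.

Let $t=\mathrm{diag}(t_1,\dots,t_n)$ be unitary, with $t_n=1$. By multiplicative independence of the parameters, there is a unitary character $\psi$ of $\mathbb E$ with
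$$\psi(1/a_j)=\psi(1/b_j)=t_j,\qquad\psi(c)=-1.$$
Extend it to a ring homomorphism $\mathbb Z[\mathbb E]\to\mathbb C$. By (1) and (2),
$$|\psi(\mathrm{div}\,P_y)|\le2\,|\chi_T(t)|\,\mathrm{rk}\,V\le2r\,\frac{|\chi_T(t)|}{\kappa(T)},$$
and similarly for $Q$. Under $\psi$, the right side of (4) has modulus $2|k|r\ge2r$. So for every such $t$,
$$1\le\frac{|\chi_T(t)|}{\kappa(T)}+\frac{|\chi_{T'}(t)|}{\kappa(T')}.\tag{6}$$

For $n\ge3$, taking $t=t^\circ$ contradicts (5).

For $n=2$, it forces equality in (5) for both $T$ and $T'$, so $\kappa(T)=\kappa(T')=2$. A simple $GL_2$-module of dimension $m$ has $\kappa=\lfloor m^2/4\rfloor$. So $T$ and $T'$ both have dimension three. Their characters then vanish at $t=\mathrm{diag}(e^{2\pi i/3},1)$, which contradicts (6).

**Step 4. The quantum Galois group.** We have $M(Z)\cong\widetilde N\otimes_K\widetilde W$. Hence $Z$ is balanced and $\mathcal G(Z)=\pi(\mathcal F')$, where $\mathcal F'$ is the Hopf subalgebra generated by the $zg_{ij}$.

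The simple $\mathcal F'$-comodules are the reduced words occurring in tensor products of $zW$ and $W^*z^{-1}$. Give the letter $z^k$ degree $k$. Give a simple $GL_n$-module degree $-l$ if the center acts on it with weight $l$. In any product of $zW$ and $W^*z^{-1}$, the partial sums of the degrees lie in $\{0,1\}$ and the total is $0$. Both properties persist when we merge adjacent letters or delete trivial ones.

So every letter of the resulting reduced word has degree $0$ or $\pm1$, and the total degree is $0$. Since $n\ge2$, no letter is a nontrivial power of the determinant. Nor can the word be $z^k$ with $k\ne0$. Thus every nontrivial word is admissible, and Proposition 4.1 gives $\mathcal G(Z)\cong\mathcal F'$.

Let $n=2$. Banica proved that the map
$$\mathcal O(U_2^+)\to\mathbb C[z^{\pm1}]*\mathcal O(SL_2),\qquad u_{ij}\mapsto zg_{ij},$$
is injective [Ba, Theorem 1]; see [Bi] for an algebraic treatment. This map factors through the surjection $\mathcal O(U_2^+)\to\mathcal F'$. So that surjection is an isomorphism.

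Finally, let $n$ be arbitrary and $M=M(Z)$. The bimodules $M^{\otimes k}$, $k\ge0$, are simple by Proposition 4.1. They are pairwise nonisomorphic and have endomorphism ring $\mathbb C$. Hence the evaluation map
$$\bigoplus_{k\ge0}M^{\otimes k}\otimes_{\mathbb C}\mathrm{Sol}(M^{\otimes k})\to\Omega$$
is injective. It sends a left $K$-basis to the family of monomials $Z_{i_1j_1}\cdots Z_{i_kj_k}$. ∎

## 6. Proof of Theorem C

Take $\Lambda_1=\mathbb Z$. Let $G\subset GL_n$ be the simply connected cover of $G_1\times\dots\times G_s$, in a faithful representation.

A system $Y(qx)=A(x)Y(x)$ over $\mathbb C(x)$ is *regular* if $A(0)=A(\infty)=1$. It then has solutions $Y_0$ and $Y_\infty$, meromorphic on $\mathbb C^*$, which are holomorphic and equal to $1$ at $0$ and at $\infty$ respectively. The connection matrix $C=Y_\infty^{-1}Y_0$ is elliptic. We use two known facts.

- Every invertible elliptic matrix is the connection matrix of a regular system (Birkhoff; see [Sau]).
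- The Galois group is the Zariski closure of the group generated by the values $C(a)^{-1}C(b)$ (Etingof [Et]).

The group $G$ is a finite product of root subgroups and has a finitely generated dense subgroup. By interpolation, some morphism $\mathbb A^1\to G$ passes through $1$ and through generators of that subgroup. Composing it with a Weierstrass function gives a $G$-valued elliptic matrix $C$. The corresponding regular system defines a module $W$ with Galois group $G$.

We claim that every nontrivial simple $T\in\mathcal C$ satisfies
$$\kappa(T)\ge\frac{\mathrm{rk}\,T}{2\dim G}.\tag{7}$$

Identify $W$ with the span of the rows of $Y_0$, and let $\mathcal L$ be the lattice they generate. Then $y^j\mathcal L$ is spanned by the rows of $Y_0(q^jx)=Y_\infty(q^jx)C(x)$. So the completions of $\mathcal L_a^+$ and $\mathcal L_a^-$ are $\mathbb C[[x-a]]^n$ and $\mathbb C[[x-a]]^nC$. Passing to tensor constructions and direct summands, the types of $T$ at $a$ are, up to sign, the elementary divisors of $C$ in the representation $T$.

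In this representation $C$ is nonconstant, so it has a pole at some $a$. By the Cartan decomposition of $G(\mathbb C((x-a)))$, the types of $T$ at $a$ are the weights of a cocharacter acting nontrivially on $T$. Let $h\in\mathrm{Lie}\,G$ be its derivative.

The conjugates of $h$ span a semisimple ideal $\mathfrak a$, which has no invariants in $T$. Choose at most $\dim G$ conjugates that span $\mathfrak a$, and fix $t\in\mathbb Z$. On the intersection of their $t$-eigenspaces, $\mathfrak a$ acts by scalars, hence trivially. So this intersection is zero. The $t$-eigenspace of $h$ therefore has codimension at least $\mathrm{rk}\,T/\dim G$. This proves (7).

By (2) and (7), every $P\in\mathcal X$ satisfies $r_x(P)\le2r_y(P)\dim G$. By (1), the sum of the coefficients of $\mathrm{div}\,P_y$ has absolute value at most $r_x(P)$. Now take
$$E(y)=\prod_{i\ge0}(1-q^iy)^{-m},\qquad m>4\dim G .$$
Then $\mathrm{div}\,N=-m[1]$. Equation (4) would give $m|k|r\le4r\dim G$, which is impossible. So $N$ separates.

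Regard $\mathcal O(G_j)$ as a Hopf subalgebra of $\mathcal O(G)$. Let $\mathcal F'\subset\mathcal F$ be generated by the conjugates $z^j\mathcal O(G_j)z^{-j}$, $1\le j\le s$. The decomposition of $\mathcal F$ into reduced words shows that $\mathcal F'\cong\mathcal O(G_1)*\dots*\mathcal O(G_s)$. Its nontrivial simple comodules have total $z$-degree zero, and $G$ has no nontrivial characters, so they are all admissible.

By Proposition 4.1, $\pi$ is injective on $\mathcal F'$. Its image is the Galois Hopf algebra of the balanced block-diagonal matrix
$$\bigoplus_{j=1}^sE(y)^j\,Y_{T_j}(x)\,E(y)^{-j},$$
where $T_j$ is a faithful representation of $G_j$. ∎

## References

[An] Y. André, *Différentielles non commutatives et théorie de Galois différentielle ou aux différences*, Ann. Sci. École Norm. Sup. 34 (2001).

[Ba] T. Banica, *Le groupe quantique compact libre U(n)*, Comm. Math. Phys. 190 (1997); arXiv:math/9901042.

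[Bi] J. Bichon, *Co-representation theory of universal co-sovereign Hopf algebras*, J. London Math. Soc. 75 (2007).

[CHS] Z. Chatzidakis, C. Hardouin, M. F. Singer, *On the definitions of difference Galois groups*, arXiv:0705.2975.

[CWZ] K. Chan, C. Walton, J. J. Zhang, *Hopf actions and Nakayama automorphisms*, arXiv:1210.6432.

[Et] P. Etingof, *Galois groups and connection matrices of q-difference equations*, Electron. Res. Announc. Amer. Math. Soc. 1 (1995).

[Fr] S. Fryer, *The q-division ring and its fixed rings*, arXiv:1310.5071.

[Ha] C. Hardouin, *Iterative q-difference Galois theory*, J. Reine Angew. Math. 644 (2010).

[He] M. Herradón Cueto, *The local information of difference equations*, arXiv:1803.08611.

[ILP] M. Izumi, R. Longo, S. Popa, *A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras*, J. Funct. Anal. 155 (1998).

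[Ko] B. Kostant, *On Macdonald's η-function formula, the Laplacian and generalized exponents*, Adv. Math. 20 (1976).

[MSU] A. Masuoka, K. Saito, H. Umemura, *Toward quantization of Galois theory*, arXiv:1501.06668.

[PS] M. van der Put, M. F. Singer, *Galois Theory of Difference Equations*, Lecture Notes in Math. 1666, Springer, 1997.

[Ro] J. Roques, *Galois groups of the basic hypergeometric equations*, Pacific J. Math. 235 (2008); *Generalized basic hypergeometric equations*, Invent. Math. 184 (2011).

[Sab] C. Sabbah, *Systèmes holonomes d'équations aux q-différences*, in *D-modules and Microlocal Geometry*, de Gruyter, 1993.

[Sau] J. Sauloy, *Galois theory of Fuchsian q-difference equations*, Ann. Sci. École Norm. Sup. 36 (2003).

[Ul] K.-H. Ulbrich, *Fibre functors of finite dimensional comodules*, Manuscripta Math. 65 (1989); *On Hopf algebras and rigid monoidal categories*, Israel J. Math. 72 (1990).

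[Wa] S. Wang, *Free products of compact quantum groups*, Comm. Math. Phys. 167 (1995).
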